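\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Logarithmic Sobolev inequality for dependent processes]
{A short proof of the logarithmic Sobolev inequality for weakly dependent processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 60E15 (39B62, 60J05)}
\keywords{Logarithmic Sobolev inequality, tensorization}

\begin{abstract}
Blower and Bolley proved a logarithmic Sobolev inequality for the joint law of a process in
$\R^m$ from hypotheses on its one-step conditional laws. This paper gives a short proof of their
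theorem, by an induction that only ever integrates out the last variable. The dependence enters the
resulting constant through the norm of one triangular matrix. This constant is at least as good as
each of theirs, and is the best possible for every number of variables and every choice of the
coupling coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Given a probability measure $\mu$ on a Euclidean space, we write $\|\cdot\|_\mu$ for the norm in
$L^2(\mu)$ of a scalar or vector function, and for bounded $F\geq 0$ we let
$$
\Ent_\mu(F)=\int F\log F\,d\mu-\Bigl(\int F\,d\mu\Bigr)\log\int F\,d\mu .
$$
A {\sl test function} is a bounded and differentiable real function with bounded gradient. The
{\sl logarithmic Sobolev inequality} $LSI(\alpha)$ for $\mu$ is the assertion that
$$
\Ent_\mu(f^2)\leq \frac2\alpha\,\|\nabla f\|_\mu^2
$$
for all test functions $f$. As usual, it then extends to their closure in the Sobolev norm.

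\medskip

Consider a process $(\xi_j)_{j=1}^n$ in $X=\R^m$. Let $x^{(j)}=(x_1,\dots,x_j)$, let $P^{(j)}$
be the law of $\xi^{(j)}$, and let $p_j(\cdot\mid x^{(j-1)})$ be the law of $\xi_j$ given
$\xi^{(j-1)}=x^{(j-1)}$, so that
$$
P^{(j)}(dx^{(j)})=p_j(dx_j\mid x^{(j-1)})\,P^{(j-1)}(dx^{(j-1)}).
$$
For independent variables, $LSI(\alpha)$ passes from the marginals to $P^{(n)}$ by a short
induction; see \cite{Gro75,Led01}. The main theorem of Blower and Bolley
\cite[Theorem 5.1]{BB06} extends this to dependent variables, under a sub-Gaussian bound on the
logarithmic derivatives of $p_j$ with respect to the past. Our aim is to show that a short induction
suffices here too. Theorem \ref{main} contains the whole of their theorem, under the same hypotheses.
For Markov processes it gives the following form of \cite[Theorem 1.3]{BB06}.

\begin{theorem}\label{markov}
Let $(\xi_j)_{j=1}^n$ be a Markov process in $\R^m$ with kernel $p(dy\mid x)=e^{-u(x,y)}dy$,
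where $u$ is of class $C^2$. Let $\alpha>0$ and $L\geq0$ be such that:

(i) $LSI(\alpha)$ holds for $P^{(1)}$ and for every $p(\cdot\mid x)$;

(ii) the matrix $\partial^2u/\partial x\partial y$ has operator norm at most $L$ everywhere.

\noindent Then $P^{(n)}$ satisfies $LSI(\alpha_n)$ with
$$
\alpha_n=\alpha\Bigl(\sum_{\ell=0}^{n-1}(L/\alpha)^\ell\Bigr)^{-2};
$$
thus $\alpha_n\geq(\alpha-L)^2/\alpha$ for all $n$ when $L<\alpha$.
\end{theorem}

The proof in \cite{BB06} splits the entropy into $n$ conditional entropies and differentiates through
several kernels at once. Each conditional entropy is thereby bounded in terms of all the later ones,
and the resulting system is solved once for each part of the theorem. We use instead a condition on
the norms of the partial gradients of $f$, namely \eqref{budget}, which keeps its form when the last
variable is integrated out. Only one kernel is then differentiated, and no system of entropies arises.

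\medskip

The tools for a single step are known. Lemma \ref{step} combines the entropy duality argument of
\cite[Lemma 5.3]{BB06} with $LSI$ for the kernel. Such bounds on the gradient of the square root of a
conditional expectation are familiar from the work of Stroock and Zegarlinski \cite{SZ92} on spin
systems, and underlie the two-scale criteria of \cite{GOVW09,OR07,Sri25}. The closest of these is
Srinivasan's \cite{Sri25}, which gives our constant when $n=2$. Applied repeatedly with the past as one
block, however, that criterion loses a fixed factor at each step of a Markov chain. To avoid this we keep
the partial gradients separate during the induction, as Otto and Reznikoff \cite{OR07} do in proving
their matrix criterion for Gibbs measures. That criterion, like Marton's \cite{Mar13}, has different
hypotheses, which concern the law of each variable given all the others and the mixed second
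derivatives of the potential. We prove the single step in full, and use no result from these papers.

\medskip

Section \ref{sec2} contains the general theorem and its proof. In section \ref{sec3} we deduce
Theorem \ref{markov}, and show by a Gaussian example that the constant of Theorem \ref{main}
cannot be improved.

\section{Logarithmic Sobolev inequality for dependent sequences}\label{sec2}

Let $n\geq2$, and let $\partial_k$ be the gradient in $x_k\in X$. As in \cite{BB06}, the kernels have
the form
$$
dp_j=p_j(dx_j\mid x^{(j-1)})=e^{-u_j(x^{(j)})}\,dx_j\qquad(j=2,\dots,n).
$$
Here $u_j$ is a real Borel function which is differentiable in $x^{(j-1)}$, so that (ii) below has
a meaning. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for the associated operator norm.

\begin{theorem}\label{main}
Let $\alpha>0$ and $\kappa_{j,k}\geq0$ $(1\leq k<j\leq n)$ be such that:

(i) $LSI(\alpha)$ holds for $P^{(1)}$ and for every $p_j(\cdot\mid x^{(j-1)})$;

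(ii) for all $k<j$, $x^{(j-1)}\in X^{j-1}$ and $s\in\R^m$,
$$
\int_X\exp\langle s,\partial_ku_j\rangle\,dp_j\leq\exp\bigl(\kappa_{j,k}|s|^2/2\bigr).
$$
Let $A$ be the $n\times n$ matrix with entries $a_{j,k}=\sqrt{\kappa_{j,k}/\alpha}$ for $k<j$, and
zero otherwise. Then $P^{(n)}$ satisfies $LSI(\alpha_n)$ with
\begin{equation}\label{const}
\alpha_n=\alpha\,\|(I-A)^{-1}\|^{-2}.
\end{equation}
For every $\varepsilon>0$, with
$K_j=(1+\varepsilon^{-1})\sum_{\ell=0}^{j-1}\kappa_{n-\ell,n-j}/\alpha$, this constant satisfies
\begin{equation}\label{bb1}
\alpha_n\geq\frac{\alpha}{1+\varepsilon}
\Bigl(1+\sum_{k=0}^{n-2}\prod_{j=k+1}^{n-1}(1+K_j)\Bigr)^{-1}.
\end{equation}

If in addition $R\geq0$ and $\rho_1,\dots,\rho_{n-1}\geq0$ are such that

(iii) $\kappa_{j,k}\leq\rho_{j-k}$ for all $k<j$, and $\sum_{\ell=1}^{n-1}\sqrt{\rho_\ell}\leq\sqrt R$,

\noindent then
\begin{equation}\label{bb2}
\alpha_n\geq\alpha\Bigl(\sum_{\ell=0}^{n-1}(R/\alpha)^{\ell/2}\Bigr)^{-2}\geq
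\begin{cases}
(\sqrt\alpha-\sqrt R)^2&\text{if } R<\alpha,\\[4pt]
\dfrac{\alpha}{n(n+1)(e-1)}&\text{if } R=\alpha,\\[10pt]
\Bigl(\dfrac\alpha R\Bigr)^n\dfrac{R-\alpha}{e(n+1)}&\text{if } R>\alpha.
\end{cases}
\end{equation}
\end{theorem}

The right-hand sides of \eqref{bb1} and \eqref{bb2} are the constants of
\cite[Theorem 5.1]{BB06}. We first record what happens to the gradient when the last variable is
integrated out.

\begin{lemma}\label{step}
Assume (i) and (ii), let $f$ be a test function on $X^n$ with $\inf f>0$, and let
$g(x^{(n-1)})=\|f\|_{p_n}$. Then $g$ is a test function with $\inf g>0$, and at every point of $X^{n-1}$
\begin{equation}\label{grad}
|\partial_kg|\leq\|\partial_kf\|_{p_n}+a_{n,k}\|\partial_nf\|_{p_n}\qquad(k<n).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation under the integral sign (see Remark \ref{rem}(ii)) gives
\begin{equation}\label{diff}
2g\,\partial_kg=2\int_X f\,\partial_kf\,dp_n-w,\qquad\text{where}\quad
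w=\int_X f^2\,\partial_ku_n\,dp_n .
\end{equation}
Let $V=\langle s,\partial_ku_n\rangle$. Jensen's inequality for the probability measure
$(f^2/g^2)\,dp_n$, applied to $\log(e^Vg^2/f^2)$, and then (i) and (ii), show that
$$
\langle s,w\rangle\leq\Ent_{p_n}(f^2)+g^2\log\int_X e^V dp_n
\leq\frac2\alpha\|\partial_nf\|_{p_n}^2+\frac{\kappa_{n,k}}2\,g^2|s|^2 .
$$
The choice $s=w/(\kappa_{n,k}g^2)$ yields $|w|\leq2g\,a_{n,k}\|\partial_nf\|_{p_n}$; if
$\kappa_{n,k}=0$, then $w=0$ because $s$ is arbitrary. By the Cauchy--Schwarz inequality, the first term on
the right of \eqref{diff} has norm at most $2g\|\partial_kf\|_{p_n}$, and we obtain \eqref{grad} on
dividing by $2g$. In particular $\nabla g$ is bounded, and clearly $\inf f\leq g\leq\sup f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\inf f>0$, since otherwise we can use $(f^2+\delta)^{1/2}$, whose gradient is no
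larger, and let $\delta\to0+$. We prove by induction on $n\geq1$ that, whenever real numbers
$b_1,\dots,b_n$ satisfy
\begin{equation}\label{budget}
\|\partial_kf\|_{P^{(n)}}+\sum_{j=k+1}^na_{j,k}\,b_j\leq b_k\qquad(k=1,\dots,n),
\end{equation}
we have
\begin{equation}\label{ent}
\Ent_{P^{(n)}}(f^2)\leq\frac2\alpha\sum_{k=1}^nb_k^2 .
\end{equation}

For $n=1$ this follows from (i). For $n>1$, the last condition in \eqref{budget} reads
$\|\partial_nf\|_{P^{(n)}}\leq b_n$. Taking norms in \eqref{grad}, we therefore get
$$
\|\partial_kg\|_{P^{(n-1)}}\leq\|\partial_kf\|_{P^{(n)}}+a_{n,k}\,b_n\qquad(k<n),
$$
so $g$ and $b_1,\dots,b_{n-1}$ satisfy \eqref{budget} with $n-1$ in place of $n$. The definition of
entropy, the induction hypothesis and (i) now give
$$
\Ent_{P^{(n)}}(f^2)=\Ent_{P^{(n-1)}}(g^2)+\int\Ent_{p_n}(f^2)\,dP^{(n-1)}
\leq\frac2\alpha\sum_{k=1}^{n-1}b_k^2+\frac2\alpha\,b_n^2,
$$
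which is \eqref{ent}.

Let $d_k=\|\partial_kf\|_{P^{(n)}}$, so that $|d|=\|\nabla f\|_{P^{(n)}}$. Since $A^n=0$, we can choose
$b=(I-A^T)^{-1}d$. This gives equality in \eqref{budget}, and $|b|\leq\|(I-A)^{-1}\|\,|d|$. Hence
\eqref{ent} implies $LSI(\alpha_n)$ with the constant \eqref{const}.

\medskip

{\sl Comparison of the constants.} It remains to estimate the norm of a matrix. Let $d\in\R^n$ be
arbitrary, let $b=d+A^Tb$, and put $S_k=\sum_{j\geq k}b_j^2$. Then $S_n=d_n^2$. Since
$K_{n-k}=(1+\varepsilon^{-1})\sum_{j>k}a_{j,k}^2$, the Cauchy--Schwarz inequality gives
$$
S_k=\Bigl(d_k+\sum_{j>k}a_{j,k}b_j\Bigr)^2+S_{k+1}\leq(1+\varepsilon)d_k^2+(1+K_{n-k})S_{k+1}
\qquad(k<n).
$$
Thus $|b|^2=S_1\leq(1+\varepsilon)|d|^2\prod_{j=1}^{n-1}(1+K_j)$. This proves \eqref{bb1}, where the
same product occurs as the term $k=0$ of the sum.

Under (iii), the $\ell$th subdiagonal of $A$ is a matrix of norm at most $\sqrt{\rho_\ell/\alpha}$.
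So $\|A\|\leq r$, where $r=\sqrt{R/\alpha}$, and
$$
\|(I-A)^{-1}\|=\|I+A+\dots+A^{n-1}\|\leq1+r+\dots+r^{n-1}.
$$
The square of this sum is at most $(1-r)^{-2}$ if $r<1$, equals $n^2$ if $r=1$, and is at most
$n\sum_{\ell<n}r^{2\ell}\leq nr^{2n}/(r^2-1)$ if $r>1$. This proves \eqref{bb2}.
\end{proof}

\begin{remarks}\label{rem}
(i) When $A=0$, the induction is the usual one for product measures. In general it replaces the formula
\cite[(5.5)]{BB06} for the derivative through several kernels, and the system \cite[(5.7)]{BB06} which
couples the conditional entropies. The parameter $\varepsilon$ plays no part in the induction and never
has to be optimized; it appears only so that \eqref{bb1} can be stated in its original form.

(ii) Differentiation under the integral sign is taken for granted in \cite{BB06}. For completeness, we
check that \eqref{diff} needs no further hypothesis. Fix $x,v\in X^{n-1}$ with $|v|=1$, and let
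$$
F_t(y)=f(x+tv,y)^2,\qquad h_t(y)=e^{-u_n(x+tv,y)/2}.
$$
Hypothesis (ii) bounds the second moments of the $\partial_ku_n$ uniformly, so the $t$-derivative $h_t'$
has norm at most some constant $C$ in $L^2(dy)$. An everywhere differentiable function with integrable
derivative is the integral of that derivative \cite[Theorem 7.21]{Rud87}, and by Fubini's theorem this
applies on bounded intervals to $t\mapsto h_t(y)$ for almost all $y$. So the quotients $(h_t-h_0)/t$ also have norm at
most $C$. As $t\to0$ they converge to $h_0'$ pointwise, hence weakly in $L^2(dy)$, while
$F_t(h_t+h_0)\to2F_0h_0$ in norm. With dominated convergence for the first term, we obtain
\begin{align*}
\frac{g(x+tv)^2-g(x)^2}{t}&=\int\frac{F_t-F_0}{t}\,h_0^2\,dy+\int\frac{h_t-h_0}{t}\,F_t(h_t+h_0)\,dy\\
&\longrightarrow\int\bigl(F_0'h_0^2+2F_0h_0h_0'\bigr)\,dy .
\end{align*}
The limit is linear in $v$ and bounded uniformly in $x$. Thus $g^2$ is Lipschitz and G\^ateaux
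differentiable, hence differentiable, and \eqref{diff} holds.
\end{remarks}

\section{Logarithmic Sobolev inequalities for Markov and Gaussian processes}\label{sec3}

For a Markov process only the first subdiagonal of $A$ is needed, and we recover
\cite[Corollary 6.1]{BB06} in the following form.

\begin{corollary}\label{cor}
Let $(\xi_j)_{j=1}^n$ be a Markov process with kernel $p(dy\mid x)=e^{-u(x,y)}dy$, where $u$ is
differentiable in $x$. Let $\alpha>0$ and $\kappa\geq0$ be such that:

(i) $LSI(\alpha)$ holds for $P^{(1)}$ and for every $p(\cdot\mid x)$;

(ii) $\int\exp\langle s,\partial_xu(x,y)\rangle\,p(dy\mid x)\leq\exp(\kappa|s|^2/2)$ for all $s,x\in\R^m$.

\noindent Then $P^{(n)}$ satisfies $LSI(\alpha_n)$ with
$\alpha_n=\alpha\bigl(\sum_{\ell=0}^{n-1}(\kappa/\alpha)^{\ell/2}\bigr)^{-2}$.
\end{corollary}

\begin{proof}
Use \eqref{bb2} with $R=\rho_1=\kappa$, and $\rho_\ell=0$ for $\ell>1$.
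\end{proof}

We shall use Herbst's inequality \cite[Section 5.1]{Led01}: if $\mu$ satisfies $LSI(\alpha)$ and $F$ is
$\lambda$-Lipschitz, then $F$ is integrable and
\begin{equation}\label{herbst}
\int e^F d\mu\leq\exp\Bigl(\int F\,d\mu+\frac{\lambda^2}{2\alpha}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{markov}]
The reduction to Corollary \ref{cor} is that of \cite[Proposition 5.2]{BB06}. The map
$y\mapsto\partial_xu(x,y)$ is $L$-Lipschitz. So, given $x_0$, there is a constant $C$ such that for
$|x-x_0|\leq1$ we have $|\partial_xu(x,y)|\leq C+L|y|$, and hence
$$
|\partial_xe^{-u(x,y)}|\leq(C+L|y|)\,e^{C+L|y|}\,e^{-u(x_0,y)}.
$$
The right-hand side is integrable by \eqref{herbst}. We may therefore differentiate
$\int e^{-u(x,y)}dy=1$, and find that $\partial_xu$ has mean zero under $p(\cdot\mid x)$. Now
\eqref{herbst} with $F=\langle s,\partial_xu\rangle$ gives hypothesis (ii) of Corollary \ref{cor} with
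$\kappa=L^2/\alpha$.
\end{proof}

\begin{example}\label{ex}
(Gaussian autoregression) The constant \eqref{const} is optimal for all $m$, $n$, $\alpha$ and
$(\kappa_{j,k})$. To see this, we extend the Ornstein--Uhlenbeck example of \cite[Example 6.3]{BB06}.
Take independent $Y_j$ with law $N(0,\alpha^{-1}I_m)$, and let
$$
\xi_j=\sum_{k<j}a_{j,k}\,\xi_k+Y_j\qquad(j=1,\dots,n).
$$
The initial and conditional laws are translates of $N(0,\alpha^{-1}I_m)$, so they satisfy
$LSI(\alpha)$ by Gross's theorem \cite{Gro75}. Under $p_j$, the vector
$\partial_ku_j=-\alpha a_{j,k}Y_j$ has law $N(0,\kappa_{j,k}I_m)$, so hypothesis (ii) of
Theorem \ref{main} holds with equality.

The first coordinates of $\xi_1,\dots,\xi_n$ form a centred Gaussian vector with covariance matrix
$\alpha^{-1}(I-A)^{-1}(I-A^T)^{-1}$. Hence some linear function $F$ on $X^n$ with $|\nabla F|=1$ has
variance $\|(I-A)^{-1}\|^2/\alpha=1/\alpha_n$, and so $\int e^FdP^{(n)}=\exp(1/(2\alpha_n))$. By
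\eqref{herbst}, $P^{(n)}$ does not satisfy $LSI(\beta)$ for any $\beta>\alpha_n$.
\end{example}

\begin{thebibliography}{9}

\bibitem{BB06}
{\sc Blower, G., and Bolley, F.}
Concentration of measure on product spaces with applications to Markov processes.
{\em Studia Math. 175} (2006), 47--72; arXiv:math/0505536.
Our references follow the numbering of the preprint dated May 2005.

\bibitem{Gro75}
{\sc Gross, L.}
Logarithmic Sobolev inequalities.
{\em Amer. J. Math. 97} (1975), 1061--1083.

\bibitem{GOVW09}
{\sc Grunewald, N., Otto, F., Villani, C., and Westdickenberg, M.~G.}
A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit.
{\em Ann. Inst. H. Poincar\'e Probab. Statist. 45} (2009), 302--351.

\bibitem{Led01}
{\sc Ledoux, M.}
{\em The Concentration of Measure Phenomenon}.
American Mathematical Society, Providence, 2001.

\bibitem{Mar13}
{\sc Marton, K.}
An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces.
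{\em J. Funct. Anal. 264} (2013), 34--61.

\bibitem{OR07}
{\sc Otto, F., and Reznikoff, M.~G.}
A new criterion for the logarithmic Sobolev inequality and two applications.
{\em J. Funct. Anal. 243} (2007), 121--157.

\bibitem{Rud87}
{\sc Rudin, W.}
{\em Real and Complex Analysis}, third ed.
McGraw-Hill, New York, 1987.

\bibitem{Sri25}
{\sc Srinivasan, V.}
Two-scale criteria for Poincar\'e and log-Sobolev inequalities with applications to Markov chain Monte Carlo.
Preprint (2025), arXiv:2509.15410.

\bibitem{SZ92}
{\sc Stroock, D.~W., and Zegarlinski, B.}
The equivalence of the logarithmic Sobolev inequality and the Dobrushin--Shlosman mixing condition.
{\em Comm. Math. Phys. 144} (1992), 303--323.

\end{thebibliography}

\end{document}
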